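\documentclass[10pt,twocolumn,notitlepage,prl,aps,amsmath,amssymb]{revtex4}

\newcommand{\E}{\mathcal{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\PS}{\mathrm{PS}}
\newcommand{\pin}{\mathrm{pin}}

\begin{document}
\title{Static Lengths Bound the Relaxation Time of a Hard-Sphere Glass Former}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive rigorous bounds on the structural relaxation time $\tau$ of three-dimensional binary hard spheres under local Monte Carlo dynamics. At any pressure $P$ in the dense regime, $\ln\tau$ is at most of order $\beta P\xi_\PS^2$, where $\xi_\PS$ is the cavity point-to-set length. This proves a relation so far only assumed for hard spheres, and lowers its exponent from three to two. We further show that $\xi_\PS$ is at most of order $\xi_{\rm p}^3\ln\beta P$, where $\xi_{\rm p}$ is the random-pinning length, which therefore also bounds $\tau$.
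\end{abstract}

\maketitle

A liquid near its glass transition looks much like any other liquid, yet it flows many orders of magnitude more slowly. Must some form of static order grow for this to happen? The point-to-set length $\xi_\PS$, over which a frozen equilibrium environment dictates the contents of a cavity, was introduced to make the question precise~\cite{BB,BBCGV}. For lattice models Montanari and Semerjian answered it, by proving that in dimension $d$ the relaxation time is at most of order $\exp(B\xi_\PS^d)$~\cite{MS,FS}. Charbonneau, Charbonneau and Tarjus carried this bound over to a three-dimensional (3D) hard-sphere mixture, and used it to assess the weak growth of static correlations found in their simulations~\cite{CCT}. They assumed that the bound holds for hard spheres, that $B$ is proportional to the pressure, and that the length $\xi_{\rm p}$ obtained by pinning particles at random~\cite{BK,CB} can stand in for $\xi_\PS$. Later work rests on the same heuristic extension~\cite{CT}.

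The extension is not a formality. The proof in Ref.~\cite{MS} requires that each variable can at any time be reset to a reference state, which for particles means that they can be deleted. Hard spheres are conserved and block one another, and small displacements need not equilibrate a dense cavity at all. In this respect they resemble kinetically constrained models, to which the theorem does not apply~\cite{FS}. Off-lattice systems were left open in Ref.~\cite{MS} (see also Ref.~\cite{BBCKT}). Recent spectral-gap estimates for hard spheres concern insertion and deletion dynamics at low activity~\cite{KVZ,GJM}, and Osada's theorem, which holds at every activity, concerns the positivity of the self-diffusion coefficient~\cite{Osada}. In this letter, we prove a length--time bound for hard spheres that move only by local displacements. The coefficient is indeed linear in pressure, but the surface of the cavity replaces its volume. We also prove an inequality between $\xi_\PS$ and $\xi_{\rm p}$. To our knowledge, neither bound was previously available.

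We consider an infinite 3D mixture of hard spheres with diameters $\sigma\geq\sigma_2$, in any translation-invariant grand-canonical Gibbs state. The activities satisfy $z_1\sigma^3,z_2\sigma^3\geq1$, which restricts us to the dense regime, and we write $p=\beta P\sigma^3$. No upper limit is placed on $p$, and no decay of correlations is assumed. Each sphere attempts, at rate $1/\tau_0$, a displacement drawn uniformly from a ball of radius $\delta\leq\sigma$, and the move is accepted if it creates no overlap. The step size $\delta$ is fixed but may be arbitrarily small. Dynamics of this type is standard for the 1.4:1 mixture of Ref.~\cite{CCT}; see Refs.~\cite{Brambilla,FZS}.

As in Ref.~\cite{CCT}, space is divided into cubic cells of occupancy $n_i$. Their side $a\leq\sigma_2/\sqrt3$ ensures that $n_i$ is 0 or 1. With $\nu=\langle n_i\rangle$, the overlap in excess of its random value is
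\begin{equation}
Q(t)=\frac{\langle n_0(0)n_0(t)\rangle-\nu^2}{\nu}.
\end{equation}
If part of an equilibrium configuration is frozen and the rest is equilibrated anew, the excess overlap between the two configurations is
\begin{equation}
Q_{\rm static}=\frac{1}{\nu}\Var\,\langle n_0\,|\,\text{frozen part}\rangle .
\end{equation}
We call this quantity $Q_\PS(L)$ when everything is frozen outside a cube of cells of side $L$ centered on cell 0. We call it $Q_\pin(c)$ when each sphere is pinned independently with probability $c$. For a threshold $0<\epsilon<1/4$, let $\tau(\epsilon)$ be the first time at which $Q\leq\epsilon$, and let $\xi_\PS(\epsilon)$ be the smallest $L$ with $Q_\PS\leq\epsilon$. Let also $\xi_{\rm p}(\epsilon)=\sigma c_\epsilon^{-1/3}$, where $c_\epsilon$ is the supremum of the concentrations with $Q_\pin\leq\epsilon$.

Our two results, proved in the Appendix, hold for all $t>0$, all $L$ and all $0<c<1$. The first is
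\begin{equation}
\label{eq:time}
\begin{gathered}
\sqrt{Q(t)}\leq\sqrt{Q_\PS(L)}+\sqrt{\tau_L/t},\\
\tau_L=\tau_0\exp\!\left[p\left(C_0+C_1L^2/\sigma^2\right)\right],
\end{gathered}
\end{equation}
and the second is
\begin{equation}
\label{eq:pin}
Q_\PS(L)\leq Q_\pin(c)+C_2\,\frac{\sigma\ln(2+p)}{cL}.
\end{equation}
The constants $C_1$ and $C_2$ depend only on $\sigma_2/\sigma$ and $a/\sigma$, while $C_0$ also depends on $\delta/\sigma$. None depends on the activities or on the Gibbs state.

These inequalities translate directly into relations between scales. Taking $L=\xi_\PS(\epsilon)$ and $t=6\tau_L/\epsilon$ in Eq.~(\ref{eq:time}) gives
\begin{equation}
\label{eq:tauPS}
\tau(2\epsilon)\leq\frac{6\tau_0}{\epsilon}
\exp\!\left[p\left(C_0+C_1\frac{\xi_\PS(\epsilon)^2}{\sigma^2}\right)\right].
\end{equation}
Taking $c=c_\epsilon/2$ in Eq.~(\ref{eq:pin}), with $L$ just large enough for the last term to fall below $\epsilon$, gives
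\begin{equation}
\label{eq:PSp}
\frac{\xi_\PS(2\epsilon)}{\sigma}\leq
\frac{C_3\ln(2+p)}{\epsilon}\left(\frac{\xi_{\rm p}(\epsilon)}{\sigma}\right)^{3}.
\end{equation}
The two together yield
\begin{equation}
\label{eq:taup}
\ln\frac{\tau(4\epsilon)}{\tau_0}\leq
\frac{C_4\,p\ln^2(2+p)}{\epsilon^2}\left(\frac{\xi_{\rm p}(\epsilon)}{\sigma}\right)^{6},
\end{equation}
with $C_3$ and $C_4$ again independent of pressure. The self part of the overlap never exceeds $Q(t)+\nu$, so the time at which it crosses any threshold above $\nu$ is bounded in the same way.

The main obstacle to Eq.~(\ref{eq:time}) is that spheres must be brought in and out of a region that may be locally jammed. We overcome it with a void of fixed size, which comes from infinity, collects one sphere, and leaves with it. The void advances by taking in the spheres ahead of it and setting them down at the exact sites that it vacated earlier. It can thus cross almost every equilibrium configuration and leave it intact, at a free-energy cost of order $p$. Because a 3D random walk is transient, the cost of the whole journey remains finite once averaged over directions. Mobile clusters of vacancies play a similar role in kinetically constrained lattice gases~\cite{TBF,BT}, and the use of flows to infinity goes back to Lyons~\cite{Lyons}. The new difficulties here are that the medium is continuous and interacting, and that a vacancy of one species cannot be handed on through a region that contains only the other.

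Once spheres can in effect be inserted and deleted, a cavity can be renewed by sweeping an empty slab across it. The old contents are erased ahead of the slab and the new ones are written behind it, so that the barrier is of order $pL^2$. This step adapts the path argument that gives surface-order relaxation times for Ising models in a finite box~\cite{Schonmann,Martinelli}.

Equation~(\ref{eq:pin}) comes from counting information. The exterior of a cavity can only convey an amount of information proportional to its surface~\cite{WVHC}. If the exterior predicted the interior much better than random pins do, each of the $\sim cL^3$ pins would reveal something new about it, which is impossible for large $L$. El~Alaoui and Montanari used this idea for statistical estimation of discrete variables on amenable graphs~\cite{EM,ACGP}. For hard spheres the positions are continuous and become sharply defined under compression. We show that the information per unit area nevertheless grows at most as $\ln p$.

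The bounds tighten what a slowdown implies about structure. In Refs.~\cite{CCT,CT}, $\xi_\PS$ is required to grow as the cube root of $p^{-1}\ln(\tau/\tau_0)$. When this ratio is large, Eq.~(\ref{eq:tauPS}) requires its square root. A divergence $\ln\tau\sim(P_0-P)^{-\zeta}$ at a finite pressure would thus force $\xi_\PS$ to grow at least as $(P_0-P)^{-\zeta/2}$, instead of $(P_0-P)^{-\zeta/3}$. It would also force $\xi_{\rm p}$ to grow at least as $(P_0-P)^{-\zeta/6}$. An activated law $\ln\tau\sim p\,\xi_\PS^\psi$ with unbounded $\xi_\PS$ must have $\psi\leq2$. The exponent in Eq.~(\ref{eq:PSp}) is the one predicted near a random first-order transition with a conventional surface tension~\cite{CB,CCT}. That prediction is therefore the widest separation the two lengths can have, up to a logarithm, although we do not show that hard spheres attain it.

Some limitations should be kept in mind. The constants that come out of the proof are very large, so the bounds fix functional forms and exponents but do not numerically constrain existing simulations. Our $C_0$ diverges as $\delta\to0$, and hence Brownian and Newtonian dynamics are not covered. Neither is continuous polydispersity. Finally, like the theorem of Ref.~\cite{MS}, the results concern equilibrium states. Applying them to a fluid that is metastable with respect to the crystal involves the usual assumption that it can be treated as one.

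We have shown, first, that conservation and caging in Monte Carlo hard spheres add at most an Arrhenius factor in pressure to a barrier set by the surface of the point-to-set region. Second, the random-pinning length, used so far as a proxy, rigorously controls both $\xi_\PS$ and $\tau$. A glass transition at finite pressure would have to be visible to arbitrarily dilute pins. It remains to be seen whether the noncooperative term can be made uniform in the step size, which would extend these conclusions to Brownian colloids.

\section{Appendix: Derivation of the bounds}

We establish the following four statements, in the notation set out below. Here $F$ is a bounded quasilocal function, $\Delta$ is a cell, $\Lambda$ is a cube of $\ell^3$ cells, and $X$ is the configuration outside $\Lambda$.
\begin{enumerate}
\item Displacements control deletions:
\begin{equation}
\label{eq:S1}
\begin{split}
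\mathcal{D}_\Delta(F)&\equiv\Bigl\langle\sum_{x\in\omega\cap\Delta}|F(\omega)-F(\omega-x)|\Bigr\rangle\\
&\leq e^{Cp}\,\E(F)^{1/2}.
\end{split}
\end{equation}
\item Deletions renew a cavity at a surface cost:
\begin{equation}
\label{eq:S2}
\bigl\langle|F-\langle F|X\rangle|\bigr\rangle\leq
2\ell^3(1+z)^{2h\ell^2}\max_{\Delta\subset\Lambda}\mathcal{D}_\Delta(F).
\end{equation}
\item The mutual information between a cavity and its exterior obeys
\begin{equation}
\label{eq:S3}
I(\omega_\Lambda;X)\leq C\ell^2\ln(2+p).
\end{equation}
\item This information limits the advantage of the exterior over random pins:
\begin{equation}
\label{eq:S4}
\frac1{\ell^3}\sum_{i\in\Lambda}\Var\langle n_i|X\rangle\leq
\nu Q_\pin(c)+\frac{2I(\omega_\Lambda;X)}{c\,\ell^3}.
\end{equation}
\end{enumerate}
The first two give Eq.~(\ref{eq:time}) and the last two give Eq.~(\ref{eq:pin}).

\subsection{Notations}

We set $\sigma=\tau_0=1$, $z=z_1+z_2$ and $h=\lceil1/a\rceil+1$. Spheres in cells that are at least $h$ layers apart cannot overlap. The letter $C$ denotes constants that depend only on $\sigma_2$, $a$ and, in the proof of statement 1 alone, $\delta$.

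A configuration $\omega$ is a set of centers, each carrying a species $\alpha\in\{1,2\}$, and $\omega_V$ is its part in a region $V$. It is \emph{allowed} if it has no overlaps. Given the exterior $X$ of a bounded region $V$, the Gibbs law of $\omega_V$ gives weight $z_\alpha\,dw$ to each sphere $w$ and is restricted to allowed configurations. Its normalization is $\Xi(V|X)$, or $\Xi(V)$ for an empty exterior. The pressure is $p=\lim|V|^{-1}\ln\Xi(V)$ along growing cubes~\cite{Ruelle}. The possible contents of one cell have total weight $1+za^3\leq1+z$.

Unit cubes placed on a lattice of spacing 2 can be occupied independently of one another. Hence
\begin{equation}
\label{eq:zp}
1+z\leq e^{8p},\qquad p>1/12,
\end{equation}
so constant factors can be absorbed in $e^{Cp}$.

For $H\geq0$, Gibbs states satisfy the identity~\cite{NZ}
\begin{equation}
\label{eq:GNZ}
\Bigl\langle\sum_{w\in\omega}H(w,\omega-w)\Bigr\rangle
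=z_\alpha\!\int\! dw\,\bigl\langle H(w,\omega)\,\chi(\omega+w)\bigr\rangle,
\end{equation}
where $w$ is of species $\alpha$ and $\chi$ indicates allowed configurations. An insertion can only be blocked by a center within unit distance, so the density satisfies $\rho\geq z(1-4\pi\rho/3)$. It follows that $\nu\geq a^3/6$.

Let $\omega^{w,v}$ be the outcome of an attempt to displace $w$ by $v$, and let an overline denote the average over $|v|\leq\delta$. The Dirichlet form of the dynamics is
\begin{equation}
\E(F)=\frac12\Bigl\langle\sum_{w\in\omega}\overline{[F(\omega^{w,v})-F(\omega)]^2}\Bigr\rangle .
\end{equation}
A function is \emph{quasilocal} if it is a uniform limit of bounded functions that each depend on a bounded region.

Let $F_t(\omega)$ be the mean of $n_0(t)$ when the dynamics starts from $\omega$. With one Poisson clock per cell, the dynamics is a finite-range particle system with bounded rates. By the standard graphical construction~\cite{Liggett,Penrose}, $F_t$ is the uniform limit of the same function for the dynamics restricted to moves within a growing ball. In particular, $F_t$ is quasilocal. The restricted generator is bounded and self-adjoint, so we can apply the spectral theorem with $e^{-2\lambda t}\leq e^{-\lambda t}$ and $\lambda e^{-2\lambda t}\leq e^{-\lambda t}/t$. We then let the ball grow, at first keeping in $\E$ only the moves within a fixed region. This gives
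\begin{equation}
\label{eq:spectral}
\Var F_t\leq\nu Q(t),\qquad \E(F_t)\leq\nu Q(t)/t .
\end{equation}

\subsection{Loading a sphere into a void}

Let $R=10/\delta$ and $r=\delta^2/12$, and fix orthogonal unit vectors $u$ and $u'$. A \emph{void} is an open ball of radius $R$ and center $y$ that contains no centers, except for at most three \emph{passengers}. Each passenger is uniformly distributed within distance $r$ of its own seat, which is one of $y$ and $y\pm2u'$. A \emph{step} redraws the position of one sphere uniformly within $r$ of a waypoint. This waypoint lies within $\delta/2$ of the sphere's previous waypoint, or of its initial position. A step is therefore shorter than $\delta$.

As long as no other center enters it, the void can be moved along $\pm u$ in increments of at most $\delta/2$, with one step per passenger. The passengers cannot overlap, because their seats travel on parallel lines a distance 2 apart.

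Now let $w$ be a sphere on the surface of the void, and let $w_\lambda$ be the point at depth $\lambda$ on the radius from $w$ to $y$. Consider another sphere $w'$ that is not a passenger, and let $d_0\leq1$ be its contact distance with $w$. We have $|w'-y|\geq R$ and $|w'-w|\geq d_0$, and therefore
\begin{align*}
|w'-w_\lambda|^2&=\Bigl(1-\frac\lambda R\Bigr)|w'-w|^2+\frac\lambda R|w'-y|^2\\
&\qquad-\lambda(R-\lambda)\\
&\geq d_0^2+\lambda^2-\lambda/R .
\end{align*}
For $\delta/2\leq\lambda\leq R$, the last expression is at least $d_0^2+\delta^2/5>(d_0+r)^2$. A first step to depth $\delta/2$ is thus always allowed, as are all later steps along the radius that stay clear of the passengers.

We follow the radius until the distance to $y$ is 5. We then move at that distance from $y$ to the line parallel to $u$ through a free seat, and follow this line to the seat. The route clears the other passengers, so $w$ is \emph{loaded} in at most $C$ allowed steps. Read backward, the same steps \emph{unload} a passenger at any prescribed point of the surface where it fits.

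\subsection{Transporting the void}

Let $x$ be a sphere of $\omega$ in the cell $\Delta$. We center the void at $y(s)=x+(s-R)u$ with $s\leq0$, so that it touches $x$ at $s=0$. The spheres within $R$ of this axis form the \emph{tube}. A sphere $w$ of the tube is covered by the void for $s_-(w)<s<s_+(w)$. Almost surely these values are all distinct, and each species occurs infinitely often in both directions, as shown in the next subsection. Let $m-1$ be the largest number of centers that fit in a closed ball of radius $R$.

Consider one species. In the \emph{reference arrangement} at $s$, the spheres missing from $\omega$ are the $m$ with the largest $s_+$ among those with $s_-<s$. They include every sphere of that species covered by the void. The set changes only when a new sphere $w_j$ is reached, at $f_j=s_-(w_j)$. At that point $w_j$ joins the set, and the member $w_j'$ with the smallest $s_+$ leaves it. Since the $m$ members cannot all lie in the closed ball, $b_j\equiv s_+(w_j')<f_j$. We call this event \emph{exchange} $j$, and $J_j=[b_j,f_j]$ its \emph{stretch}. Both $b_j$ and $f_j$ increase with $j$.

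Between exchanges $j$ and $j+1$, the missing spheres are exactly those with $s_+>b$ and $s_-<f$, where $[b,f]=[b_j,f_{j+1}]$. We call $[b,f]$ the \emph{window} of the species. While $w_j$ and $w_j'$ are both missing, the same holds with the window $[b_{j-1},f_{j+1}]$. A window thus corresponds to at most $m+1$ missing spheres, and the species does not obstruct the void anywhere within it. The windows before, during and after exchange $j$ all contain $J_j$.

With a single species, exchange $j$ could be carried out by loading $w_j$ at $f_j$, backing up to $b_j$, unloading at the site $w_j'$, and returning to $f_j$. With two species, the other one may block the way back. After loading $w_j$, we therefore examine the latest exchange $j'$ of the other species, and proceed as follows.
\begin{itemize}
\item[(i)] If $b_{j'}<b_j$, the window of the other species contains both $b_j$ and the present position. The void goes directly to $b_j$.
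\item[(ii)] Otherwise $J_{j'}\subset J_j$. We move to $b_{j'}$, load $w'_{j'}$, move to $f_{j'}$, and unload at the site $w_{j'}$. This undoes exchange $j'$, and we next examine $j'-1$.
\end{itemize}
All these motions take place within $J_j$, where the first species is no obstacle, and within the current window of the second. After finitely many rounds the void reaches $b_j$, where the first passenger is unloaded at $w_j'$. The void then retraces its path to $f_j$, redoing the exchanges that were undone. We thereby arrive at the next reference arrangement, and have never carried more than two passengers.

We start from the reference arrangement at some $s=T<0$, and perform the exchanges of both species in order until $s=0$. There we load $x$, and run the entire journey backward with this extra passenger. The first configuration differs from $\omega$, and the last from $\omega-x$, only at distances greater than $|T|$ from $x$. By quasilocality,
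\begin{equation}
\label{eq:telescope}
|F(\omega)-F(\omega-x)|\leq\sum_{k\leq0}S_k+o(1)
\end{equation}
uniformly as $T\to-\infty$. Here $S_k$ is the sum of the absolute changes of $F$ over the steps taken with $k-1<s\leq k$. We set $S_k=0$ if $\Delta$ is empty.

\subsection{Cost of the transport}

Let $o$ be the center of $\Delta$, so that $|x-o|\leq1/2$, and let $y_k=o+(k-R)u$. We first bound the length of the windows. Place unit test balls at $y_k+4qu$ for integer $q$. Let $\gamma_k$ be the smallest integer such that, for each species and each sign, at least $m+2$ of the balls with $1\leq\pm q\leq\gamma_k$ hold a sphere of that species.

Whatever the configuration outside the concentric ball of radius 2, a test ball holds a sphere of species $\alpha$ with probability at least $z_\alpha(1+z)^{-C}\geq e^{-Cp}$. To see this, keep only the one-sphere term of the partition function. The balls of radius 2 are disjoint. Hence $\gamma_k$ is the largest of four variables, each stochastically smaller than a sum of $m+2$ geometric waiting times of mean $e^{Cp}$. In particular,
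\begin{equation}
\label{eq:moment}
\bigl\langle\gamma_k^{2m+10}\bigr\rangle\leq e^{Cp}.
\end{equation}

A sphere in test ball $q$ belongs to the tube, and its midpoint $(s_-+s_+)/2$ is within $3/2$ of $k+4q$. A window contains at most $m+1$ midpoints of its species, because the corresponding spheres are all missing. Any window that meets $(k-1,k]$ therefore lies within $6\gamma_k$ of $k$. This has two consequences.

First, at most $C\gamma_k$ stretches meet $(k-1,k]$, and each of them contains at most $C\gamma_k$ stretches of the other species. Each straight motion, loading or unloading contributes at most $C$ steps to $S_k$. Thus $S_k$ has at most $C\gamma_k^2$ terms.

Second, during these steps the set $D$ of missing spheres, including $x$, has at most $2m+3$ elements. It lies in a region $U_k(\gamma_k)$, made of $\Delta$ and a cylinder around $y_k$. For given $\gamma$, the region $U_k(\gamma)$ does not depend on $\omega$ and has volume at most $C\gamma$.

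Let $B_k$ be the ball of radius $2R$ around $y_k$. For an allowed configuration $\eta$, define
\[
g_k(\eta)=\sum_{w\in\eta\cap B_k}\overline{[F(\eta^{w,v})-F(\eta)]^2},
\]
and set $g_k=0$ on other configurations. Read in a suitable direction, each step in $S_k$ starts from $\omega-D+K$, where $K$ consists of at most three spheres placed independently and uniformly in balls of radius $r$ within $B_k$. The step moves one sphere of $B_k$, by less than $\delta$, to a uniform point of another such ball. Given $\omega$, the mean squared change of $F$ in the step is therefore at most
\[
\Phi_{k,\gamma}(\omega)=C\sum_{D}\int dK\,g_k(\omega-D+K),
\]
evaluated at $\gamma=\gamma_k$. The sum runs over all sets of at most $2m+3$ spheres of $\omega$ in $U_k(\gamma)$. The integral runs over the number (zero to three), species and positions in $B_k$ of the added spheres.

Let $H\geq0$ vanish on configurations that are not allowed. Equation~(\ref{eq:GNZ}), together with $z_\alpha\geq1$, gives
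\begin{align*}
\Bigl\langle\sum_{w\in\omega\cap U}H(\omega-w)\Bigr\rangle&\leq z|U|\,\langle H\rangle,\\
\int_{B_k}dw\,\langle H(\omega+w)\rangle&\leq C\langle H\rangle .
\end{align*}
Applying these repeatedly, we obtain
\[
\langle\Phi_{k,\gamma}\rangle\leq C(1+Cz\gamma)^{2m+3}\langle g_k\rangle .
\]
Two uses of the Cauchy--Schwarz inequality, followed by Eqs.~(\ref{eq:zp}) and (\ref{eq:moment}), then give
\begin{align*}
\langle S_k\rangle&\leq C\sum_{\gamma\geq1}\gamma^2\Pr(\gamma_k=\gamma)^{1/2}\langle\Phi_{k,\gamma}\rangle^{1/2}\\
&\leq C(1+z)^{m+2}\bigl\langle\gamma_k^{2m+10}\bigr\rangle^{1/2}
\Bigl(\sum_\gamma\gamma^{-2}\Bigr)^{1/2}\langle g_k\rangle^{1/2}\\
&\leq e^{Cp}\langle g_k\rangle^{1/2},
\end{align*}
uniformly in $T$ and $u$.

Finally we average over the direction $u$, an operation denoted $[\,\cdot\,]_u$. The point $y_k$ is then uniform on the sphere of radius $R-k$ around $o$. The fraction of this sphere that lies within $2R$ of a given point is at most $4R^2/(R-k)^2$, and it is nonzero for at most $4R+1$ values of $k$. Hence $\sum_k(R-k)^2[\langle g_k\rangle]_u\leq C\E(F)$, and
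\[
\sum_{k\leq0}\bigl[\langle g_k\rangle^{1/2}\bigr]_u
\leq\Bigl(\sum_{k\leq0}\frac{1}{(R-k)^{2}}\Bigr)^{1/2}\bigl(C\E(F)\bigr)^{1/2}.
\]
The series converges, which is where three dimensions are needed. Inserting these bounds in Eq.~(\ref{eq:telescope}) proves statement 1.

\subsection{Renewing a cavity}

Number the cells of $\Lambda$ layer by layer, from 1 to $\ell^3$, and let $M=h\ell^2$. Given $X$, draw two independent equilibrium configurations $\omega$ and $\omega'$. For $-M\leq j\leq\ell^3$, define the hybrid $\eta_j$ to agree with $\omega'$ in the cells $i\leq j$, to be empty in the cells $j<i\leq j+M$, and to agree with $\omega$ in the cells $i>j+M$. The empty slab is thick enough for $\eta_j$ to be allowed. The hybrids run from $\omega$ to $\omega'$. Moreover, emptying cell $j+M+1$ of $\eta_j$ gives the same configuration as emptying cell $j+1$ of $\eta_{j+1}$.

The pair $(\omega,\omega')$ is equivalent to $\eta_j$, the complementary hybrid with $\omega$ and $\omega'$ interchanged, and the two discarded slab contents. Its weight is the product of theirs, divided by $\Xi(\Lambda|X)^2$. The complementary hybrid is allowed, so integrating over it gives at most $\Xi(\Lambda|X)$. Each slab gives at most $(1+z)^M$. The law of $\eta_j$ is therefore at most $(1+z)^{2M}$ times the Gibbs law given $X$.

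Along the path, each cell is emptied once and filled once. Summing these $2\ell^3$ changes and averaging over $X$ bounds $\langle|F(\omega)-F(\omega')|\rangle$ by the right-hand side of Eq.~(\ref{eq:S2}). Since this average is at least $\langle|F-\langle F|X\rangle|\rangle$, statement 2 follows.

Now take $\Lambda$ of side $L=\ell a$ centered on cell 0. Statements 1 and 2 give $\langle|F-\langle F|X\rangle|\rangle\leq A\,\E(F)^{1/2}$, with $A=2\ell^3(1+z)^{2h\ell^2}e^{Cp}$. We split the covariance of $n_0$ and $F_t$ as
\[
\nu Q(t)=\operatorname{Cov}\bigl(\langle n_0|X\rangle,F_t\bigr)
+\bigl\langle n_0\,(F_t-\langle F_t|X\rangle)\bigr\rangle .
\]
Using $0\leq n_0\leq1$ and Eq.~(\ref{eq:spectral}), we find
\[
\nu Q(t)\leq\nu\sqrt{Q_\PS(L)\,Q(t)}+A\sqrt{\nu Q(t)/t}.
\]
Dividing by $\nu\sqrt{Q(t)}$ gives Eq.~(\ref{eq:time}) with $A^2/\nu$ in place of $\tau_L$. By Eq.~(\ref{eq:zp}), $\nu\geq a^3/6$ and $\ln(2\ell^3)\leq\ell^2$, we have $\ln(A^2/\nu)\leq C_0p+(32h+24)p\ell^2$. This completes the proof of Eq.~(\ref{eq:time}).

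\subsection{Information across a boundary}

Given the configuration outside a cell $\Delta$, let $v_\alpha$ be the volume of $\Delta$ available to a center of species $\alpha$. When $\Delta$ is occupied, let $v_\Delta$ be this volume for its occupant. We first show that
\begin{equation}
\label{eq:freevol}
\bigl\langle n_\Delta\ln(a^3/v_\Delta)\bigr\rangle\leq3\ln(2+p)+C .
\end{equation}

Let $\kappa=1/(2+p)$, and let $V$ be a large cube of cells. Let $\mathcal{S}$ be a cubic sublattice of cells of spacing $h$, restricted to those at least a unit distance inside $V$. Given the spheres outside $\mathcal{S}$, the cells of $\mathcal{S}$ are independent. Define
\[
W=\prod_{\Delta\in\mathcal{S}\ \text{occupied}}(\kappa a)^3/v_\Delta .
\]
For an empty exterior of $V$, integrating $W$ over the contents of $\mathcal{S}$ leaves a factor $1+(\kappa a)^3\sum_{\alpha:v_\alpha>0}z_\alpha$ for each cell.

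Now dilate $V$, its cells, and the positions of the spheres outside $\mathcal{S}$ by $1+\kappa$. The Jacobian is at least 1. If a point $w\in\Delta$ was available to species $\alpha$, then every point within $\kappa\sigma_2$ of $(1+\kappa)w$ is available afterward. These points include a cube of side $\kappa a$, with a corner at $(1+\kappa)w$, that lies in the dilated cell. The factor above is therefore at most the weight of the dilated cell, and
\[
\Xi(V)\,\langle W\rangle_{\text{empty exterior}}\leq\Xi\bigl((1+\kappa)V\bigr).
\]
For any other exterior $X'$, the density of $\omega_V$ relative to this law is at most $\Xi(V)/\Xi(V|X')$. This ratio is $e^{o(|V|)}$, because emptying the $h$ outer layers of cells costs at most a factor $1+z$ per cell. Jensen's inequality in the Gibbs state thus gives
\[
\langle\ln W\rangle\leq[(1+\kappa)^3-1]\,p|V|+o(|V|)\leq7|V|+o(|V|).
\]
All cells of $\mathcal{S}$ contribute equally to the left-hand side, and their number is asymptotic to $|V|/(ha)^3$. Equation~(\ref{eq:freevol}) follows.

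Let $\partial$ be the $h$ outer layers of $\Lambda$, which contain at most $6h\ell^2$ cells. Given $\omega_\partial$, the rest of $\Lambda$ is independent of $X$, so $I(\omega_\Lambda;X)=I(\omega_\partial;X)$. Let $\pi_0$ be the law in which a cell is empty, or holds a uniformly placed sphere of species 1 or of species 2, each with probability $1/3$. The mutual information is at most the mean relative entropy of the law of $\omega_\partial$ given $X$, taken with respect to independent copies of $\pi_0$.

By the chain rule, this relative entropy is a sum over the cells of $\partial$. By convexity, each term can only increase if we condition on everything outside that cell. The conditional law of the cell then has density at most 3 relative to $\pi_0$ when it is empty, and at most $3a^3/v_\Delta$ when it is occupied. Hence
\[
I(\omega_\Lambda;X)\leq6h\ell^2\left[\ln3+\bigl\langle n_\Delta\ln(a^3/v_\Delta)\bigr\rangle\right],
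\]
and Eq.~(\ref{eq:freevol}) gives statement 3.

\subsection{Random pinning}

Pin each sphere at an independent exponential time of mean 1. The concentration $c$ is reached at $\theta_c=-\ln(1-c)\geq c$. For $i\in\Lambda$, let $Y_i(\theta)$ indicate that cell $i$ holds a sphere pinned by time $\theta$.

The likelihood of the history of $Y$ depends on $\omega$ only through the present value of $Y$. The process is therefore Markovian, whether or not we condition on $X$. In the two cases, $Y_i$ jumps from 0 to 1 at the rates
\[
\lambda_i'=(1-Y_i)\langle n_i|Y,X\rangle,\qquad
\lambda_i=(1-Y_i)\langle n_i|Y\rangle .
\]
The information that the history carries about $X$ is the mean relative entropy of the two processes. It is given by the standard formula for jump processes~\cite{LS}, and it cannot exceed $I(\omega_\Lambda;X)$. Thus
\[
I(\omega_\Lambda;X)\geq\int_0^{\theta_c}\!d\theta\sum_{i\in\Lambda}
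\Bigl\langle\lambda_i'\ln\frac{\lambda_i'}{\lambda_i}-\lambda_i'+\lambda_i\Bigr\rangle .
\]
Both rates are at most 1, so each term is at least $\langle(\lambda_i'-\lambda_i)^2\rangle/2$. When $Y_i=1$, both conditional means of $n_i$ equal 1. The factor $1-Y_i$ can therefore be dropped from the difference, and
\begin{align*}
\bigl\langle(\lambda_i'-\lambda_i)^2\bigr\rangle
&=\Var\langle n_i|Y,X\rangle-\Var\langle n_i|Y\rangle\\
&\geq\Var\langle n_i|X\rangle-\nu Q_\pin(c).
\end{align*}
The inequality uses twice that conditioning on less reduces the variance of a conditional mean. In particular, for $\theta\leq\theta_c$, $Y(\theta)$ is obtained from the pins at concentration $c$ by independently discarding some of them and forgetting the exact positions of the rest. Integrating over $\theta$ proves statement 4.

To conclude, write $L=(2\ell-1)a$. The cube of side $L$ centered on any cell $i$ of $\Lambda$ contains $\Lambda$, so $\Var\langle n_i|X\rangle\geq\nu Q_\PS(L)$. Statements 3 and 4 then give
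\[
Q_\PS(L)\leq Q_\pin(c)+\frac{2C\ln(2+p)}{\nu c\,\ell},
\]
which is Eq.~(\ref{eq:pin}), since $\nu\geq a^3/6$ and $\ell\geq L/2a$.

\end{document}
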